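\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cc}{C^\infty_{\rm c}}

\begin{document}

\title{Widder's theory for all L\'evy operators}
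\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Widder's theorem for the heat equation driven by an arbitrary L\'evy operator. The nonnegative very weak solutions are exactly the convolutions of the transition probabilities with those measures for which the convolution is locally finite, and the measure is the initial trace. No symmetry, scaling, moment or heat kernel assumption is made. Nonnegative $C^{2,1}$ solutions have the same representation, and so do merely pointwise solutions for symmetric operators satisfying a mild condition on the long jumps. For symmetric operators whose jumps span the space, we compute the lifespan of a solution from the L\'evy measure, and we give necessary and sufficient conditions for all nonnegative solutions to be classical, or smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\emph{Goal.} This paper describes the nonnegative solutions of
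\begin{equation}\tag{NLHE}\label{NLHE}
\partial_tu+\Lk u=0\quad\text{in }S_T:=\Rd\times(0,T),\qquad T\in(0,\infty],
\end{equation}
when $\Lk$ is any L\'evy operator,
\begin{equation}\label{L}
\Lk u(x)=-\tfrac12\operatorname{tr}(QD^2u(x))+b\cdot\nabla u(x)+\int_{\Rd}\big(u(x)-u(x-y)-y\cdot\nabla u(x)\ind_{\{|y|\le1\}}\big)\dd\nu(y).
\end{equation}
Here $Q$ is a positive semidefinite symmetric matrix, $b\in\Rd$, and $\nu$ is a nonnegative measure on $\Rd\setminus\{0\}$ with $\int(1\wedge|y|^2)\dd\nu<\infty$. Let $p_t$ be the law at time $t$ of the L\'evy process with triplet $(Q,b,\nu)$. It need not have a density. We show that the nonnegative solutions are given by
\begin{equation}\tag{RF}\label{RF}
u(\cdot,t)=p_t*\mu_0,
\end{equation}
where $\mu_0$ runs over the class $\MT$ of nonnegative Radon measures such that
\begin{equation}\tag{GC}\label{GC}
p_t*\mu_0\text{ is finite on compact sets for every }t\in(0,T).
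\end{equation}

We call $\Lk$ \emph{symmetric} if $b=0$ and $\nu$ is even. If also $Q=0$, then $\Lk$ is the purely nonlocal operator
\begin{equation}\label{Lnu}
\Lk_\nu u(x)=\int_{\Rd}\Lambda u(x,y)\dd\nu(y),\qquad\Lambda u(x,y):=u(x)-\frac{u(x+y)+u(x-y)}2.
\end{equation}

\medskip
\noindent\emph{The local heat equation.} For $\Lk=-\Delta$, solutions that change sign are not determined by their initial data \cite{Ty}. Widder \cite{Wi} found that, in one dimension, nonnegative solutions are Gaussian integrals of measures. Aronson \cite{Ar} extended the theory to uniformly parabolic equations in any dimension. Kor\'anyi and Taylor \cite{KT} derived uniqueness on homogeneous spaces from the Harnack inequality and the structure of minimal positive solutions.

\medskip
\noindent\emph{Precedents for nonlocal operators.} The fractional Laplacian was treated in \cite{BPSV} and \cite{BSV}, and several classes of integrable kernels in \cite{BCF}. The closest work to ours is that of Gonz\'alvez, Quir\'os, Soria and Vondra\v{c}ek \cite{GQSV}. They consider $\Lk_\nu$ and $-\Delta+\Lk_\nu$ with ${\rm d}\nu=K\dd y$, where $K$ is an even L\'evy kernel with \emph{mixed polynomial growth}:
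\begin{equation}\tag{K}\label{K}
K(y)\asymp\frac1{|y|^d\,\Theta(|y|)},\qquad c\Big(\frac Rs\Big)^{\beta_1}\le\frac{\Theta(R)}{\Theta(s)}\le C\Big(\frac Rs\Big)^{\beta_2}\quad(0<s\le R),
\end{equation}
with $\Theta$ positive and nondecreasing and $0<\beta_1\le\beta_2$. Under an additional $C^2$ condition on $\Theta$, they obtain \eqref{RF} for nonnegative very weak solutions \cite[Corollary 3.17]{GQSV}. For classical solutions of the purely nonlocal equation \cite[Theorem 3.24]{GQSV} they also require
\begin{equation}\tag{H}\label{H}
\int_{\{|y|\le1\}}|\Lambda u(x,y,t)|\dd\nu(y)\in L^1_{\rm loc}(S_T).
\end{equation}
Their existence theorem for classical solutions \cite[Theorem 3.25]{GQSV} is conditional on bounds for derivatives of the heat kernel. They extend these results to symmetric operators whose heat kernel is, among other things, positive, continuous and comparable at any two times.

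Liao and Weidner \cite{LW} proved a Widder theorem for kernels of order $2s$ that depend measurably on space and time, are coercive, and are bounded by $C|x-y|^{-d-2s}$. Neither their class of operators nor ours contains the other. For the stationary equation, Grzywny and Kwa\'snicki \cite{GK} described the nonnegative harmonic functions of general L\'evy operators. They convert the equation into a convolution equation and apply a theorem of Deny \cite{De}, which requires a solution on a whole group rather than on a strip.

\medskip
\noindent\emph{Concepts of solution and initial trace.} Since $p_t$ may be singular, we allow solutions to be measures, and we identify locally integrable functions with measures. Let $\Pi_T:=\Rd\times(-\infty,T)$, let $\Lk^*$ be the formal adjoint of $\Lk$, and put $\D:=\partial_t-\Lk^*$.

\begin{definition}\label{def:weak}
Let $\Omega$ be $S_T$ or $\Pi_T$, and let $u,\sigma$ be signed Radon measures on $\Omega$. We say that $u$ is a \emph{very weak solution} of $\partial_tu+\Lk u=\sigma$ in $\Omega$ if
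\[
\int_\Omega|\D\theta|\dd|u|<\infty\quad\text{and}\quad-\int_\Omega\D\theta\dd u=\int_\Omega\theta\dd\sigma\qquad\text{for all }\theta\in\Cc(\Omega).
\]
\end{definition}

For functions and symmetric operators, with $\Omega=S_T$ and $\sigma=0$, this is the notion used in \cite{GQSV}.

\begin{definition}\label{def:classical}
A \emph{classical solution} of \eqref{NLHE} is a function $u$ that satisfies the equation at every point of $S_T$ and is of one of the following two types:
\begin{itemize}
\item[(a)] $u\in C^{2,1}_{x,t}(S_T)$, and the integral in \eqref{L} converges absolutely at every point;
\item[(b)] $\Lk=\Lk_\nu$, the functions $u$ and $\partial_tu$ are continuous, and the integral in \eqref{Lnu} converges at every point, absolutely at infinity and as a principal value at the origin.
\end{itemize}
\end{definition}

\begin{definition}
A measure $u=u_t({\rm d}x)\dd t$ on $S_T$ has \emph{initial trace} $\mu_0$ if
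\[
\operatorname*{ess\,lim}_{t\to0^+}\int\phi\dd u_t=\int\phi\dd\mu_0\qquad\text{for all }\phi\in C_{\rm c}(\Rd).
\]
\end{definition}

\noindent\emph{Main results and organization of the paper.} Section~\ref{s2} contains the facts about $p_t$ that we need.

In Section~\ref{s3} we prove our main result, Theorem~\ref{main}: \emph{for every L\'evy operator, \eqref{RF} is a bijection from $\MT$ onto the set of nonnegative very weak solutions, and $\mu_0$ is the initial trace.} We also treat nonnegative forcing terms and prove a uniqueness result for signed solutions. As in \cite{GK}, we first stop the process to obtain a convolution equation. The new step is Lemma~\ref{key}, a first moment estimate in the time variable. It replaces the barriers and Harnack inequalities of earlier proofs.

Some further results concern operators such that
\begin{equation}\tag{S}\label{S}
\Lk\text{ is symmetric and $\nu$ is not carried by a proper linear subspace of }\Rd.
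\end{equation}
For these, the lifespan of the solution with datum $\mu_0$ is the radius of convergence of an explicit power series built from $\nu$ and $\mu_0$; see Theorem~\ref{series}.

Section~\ref{s4} is about classical solutions. Nonnegative solutions of type (a) satisfy \eqref{RF} for every L\'evy operator. Nonnegative solutions of type (b) satisfy it, without \eqref{H} or any other hypothesis on $u$, provided that for some $R,\ell,C>0$
\begin{equation}\tag{T}\label{T}
\nu\text{ has a density $K$ in }\{|y|>R\},\text{ and }K(y)\le C\nu(B_\ell(y))\text{ there}.
\end{equation}
This puts no restriction on the short jumps. It holds if $\nu$ has bounded support, and if $K$ is comparable at infinity to a radially nonincreasing function. For an arbitrary even $\nu$, it suffices that $u$ satisfy \eqref{H} or have a locally bounded tail; see Theorem~\ref{cl}.

For the existence of classical solutions, let
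\[
\psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\int(1-\cos\xi\cdot y)\dd\nu(y)
\]
be the symbol of a symmetric operator. Under \eqref{S}, we show in Theorem~\ref{reg} that all nonnegative solutions are smooth if and only if the Hartman--Wintner condition
\begin{equation}\tag{HW}\label{HW}
\lim_{|\xi|\to\infty}\psi(\xi)/\log|\xi|=\infty
\end{equation}
holds. If $Q=0$, they are all classical if and only if
\begin{equation}\tag{I}\label{I}
e^{-t\psi}\in L^1(\Rd)\quad\text{for all }t>0.
\end{equation}

In Section~\ref{s5} we return to the kernels \eqref{K}. For them we remove all three extra hypotheses of \cite{GQSV}: the $C^2$ condition on $\Theta$, condition \eqref{H}, and the derivative bounds.

One case is not settled here. Suppose that $\nu$ violates \eqref{T}, and that a nonnegative solution of type (b) violates both \eqref{H} and the tail bound. We then prove that $u$ has a trace $\mu_0\in\MT$ and that $u(\cdot,t)\ge p_t*\mu_0$, but we do not know whether equality must hold.

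\medskip
\noindent\emph{Some notations.} We write $B_R(x)$ for open balls, $B_R=B_R(0)$, and $f\asymp g$ if $f/g$ lies between two positive constants. Vague convergence means convergence against $C_{\rm c}(\Rd)$. To convolve a measure on $\Pi_T$ with one carried by $\{t\ge0\}$, we extend the former by zero, convolve, and restrict to $\Pi_T$. For nonnegative measures, with infinite values allowed, Tonelli's theorem lets us reorder and regroup such convolutions.

\section{The heat kernel}\label{s2}

\subsection{L\'evy processes}

We refer to \cite{Sa} for background. Let $(X_t)_{t\ge0}$ be a c\`adl\`ag L\'evy process with triplet $(Q,b,\nu)$, and let $\PP_t\phi(x)=\mathbb E\phi(x+X_t)$. Then $\int\phi\dd(p_t*\mu)=\int\PP_t\phi\dd\mu$. On test functions the generator of $\PP_t$ is $-\Lk^*$, which we split as
\begin{equation}\label{split}
-\Lk^*=\A_0+\J,\qquad\J\phi(x):=\int_{\{|y|>1\}}\phi(x+y)\dd\nu(y).
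\end{equation}
The operator $\A_0$ maps test functions to continuous functions with compact support, and $\J$ preserves nonnegativity.

Let $Z_s=(X_s,s)$. For $\varphi\in\Cc(\R^{d+1})$, $z\in\R^{d+1}$ and a bounded stopping time $\tau$, Dynkin's formula reads
\begin{equation}\label{dynkin}
\mathbb E\varphi(z+Z_\tau)-\varphi(z)=\mathbb E\int_0^\tau\D\varphi(z+Z_s)\dd s.
\end{equation}

\begin{lemma}\label{dom}
Let $S>0$.

\noindent{\rm(i)} For every $\phi\in C_{\rm c}(\Rd)$ there is a nonnegative $\tilde\phi\in C_{\rm c}(\Rd)$ such that $|\PP_t\phi|\le\PP_{t'}\tilde\phi$ whenever $0\le t\le t'\le S$.

\noindent{\rm(ii)} If $\mu\ge0$ and $p_S*\mu$ is Radon, then $t\mapsto p_t*\mu$ is a vaguely continuous family of Radon measures on $[0,S]$.
\end{lemma}

\begin{proof}
Choose $R$ such that $\mathbb P(|X_s|\le R)\ge1/2$ for all $s\le S$, and choose $\tilde\phi$ equal to $2\|\phi\|_\infty$ on $\operatorname{supp}\phi+\overline{B_R}$. Then $|\phi|\le\PP_{t'-t}\tilde\phi$, and applying $\PP_t$ gives (i). Part (ii) follows by dominated convergence, with majorant $\PP_S\tilde\phi\in L^1(\mu)$.
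\end{proof}

\subsection{The stopped process}

Let $G=p_t({\rm d}x)\dd t$ on $\Rd\times[0,\infty)$, and let $\tau=1\wedge\inf\{s:|X_s|>1\}$. By right continuity, $\tau>0$ almost surely. Define measures $E$ and $H$ on $\R^{d+1}$ by
\[
\int F\dd E=\mathbb E\int_0^\tau F(Z_s)\dd s,\qquad\int F\dd H=\mathbb EF(Z_\tau).
\]
The measure $E$ is finite, is carried by $\overline{B_1}\times[0,1]$, and charges every neighbourhood of the origin. The measure $H$ is a probability carried by $\Rd\times(0,1]$.

\begin{lemma}\label{renewal}
We have $G=E+H*G=\sum_{k\ge0}H^{*k}*E$.
\end{lemma}

\begin{proof}
The first identity is the strong Markov property at $\tau$. Iterating it gives $G=\sum_{k<n}H^{*k}*E+H^{*n}*G$. The last term gives the set $\{t\le S\}$ mass at most
\[
S\,H^{*n}(\{t\le S\})\le Se^S(\mathbb Ee^{-\tau})^n,
\]
which tends to zero.
\end{proof}

\subsection{Estimates for symmetric operators}\label{s23}

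This subsection is needed only for Theorems~\ref{series} and~\ref{reg} and for Section~\ref{s5}. Assume \eqref{S}.

Pick a basis $v_1,\dots,v_d$ of $\Rd$ in the support of $\nu$, and $\kappa>0$ such that $\max_i|e\cdot v_i|\ge4\kappa$ for all unit vectors $e$. Let $L=\kappa+\max_i|v_i|$ and $a=1\wedge\min_i\nu(B_\kappa(v_i))>0$. For each unit vector $e$, the set
\[
C_e:=\{y:e\cdot y\ge3\kappa,\ |y|\le L\}
\]
contains one of the balls $B_\kappa(\pm v_i)$. Hence $\nu(C_e)\ge a$. We fix
\begin{equation}\label{const}
r=\frac\kappa{12},\qquad\rho=\frac{L^2}{4\kappa}>\kappa,\qquad W(x)=\exp\Big(-\frac2\kappa|x|\log(2+|x|)\Big).
\end{equation}
For every $R>0$,
\begin{equation}\label{Wshift}
W(x-y)^2\le C_RW(y)\quad\text{for }|x|\le R,\ y\in\Rd.
\end{equation}

Let $\nu_r$ be the restriction of $\nu$ to $\{|y|>r\}$, and let $\lambda_r$ be its mass. Let $\Lk^r$ be the operator with triplet $(Q,0,\nu-\nu_r)$, with symbol $\psi_r$ and transition probabilities $q_t$. Then $\psi-2\lambda_r\le\psi_r\le\psi$, and
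\[
p_t=q_t*\pi_t,\qquad\pi_t:=e^{-\lambda_rt}\sum_{n\ge0}\frac{t^n}{n!}\nu_r^{*n}.
\]
The next two lemmas show that $q_t$ decays faster than $\pi_s$, however small $s>0$ is. They are variants of the classical $e^{-c|x|\log|x|}$ tail estimates for processes with bounded jumps \cite[Section 26]{Sa}.

\begin{lemma}\label{lower}
For each $s>0$ there is $c_s>0$ such that $\pi_s(B_\rho(x))\ge c_sW(x)$ for all $x\in\Rd$.
\end{lemma}

\begin{proof}
If $|x|\ge\rho$ and $y\in C_{x/|x|}$, then $|y|>r$ and
\[
|x-y|^2\le|x|^2-6\kappa|x|+L^2\le(|x|-\kappa)^2.
\]
Let $F_n(x)=\sum_{k=0}^na^{-k}\nu_r^{*k}(B_\rho(x))$. Then $F_n\ge1$ on $B_\rho$, and $F_{n+1}(x)\ge a^{-1}\int F_n(x-y)\dd\nu_r(y)$. Restricting the integral to $C_{x/|x|}$, we get by induction that $F_n\ge1$ on $B_{\rho+n\kappa}$. With $n=\lceil|x|/\kappa\rceil$ this gives
\[
\pi_s(B_\rho(x))\ge e^{-\lambda_rs}\frac{(1\wedge as)^n}{n!}.
\]
The claim follows because $\log n!\sim\kappa^{-1}|x|\log|x|$ as $|x|\to\infty$.
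\end{proof}

\begin{lemma}\label{upper}
The following bounds hold for all $x\in\Rd$, uniformly for $t$ in compact subsets of $(0,\infty)$.

\noindent{\rm(i)} $q_t(B_1(x))\le CW(x)^2$.

\noindent{\rm(ii)} Under \eqref{I}, $q_t$ has a density $q(\cdot,t)$ such that $q$ and $\partial_tq$ are continuous and
\[
q(x,t)+|\partial_tq(x,t)|+\int_{\{|y|\le r\}}|\Lambda q(x,y,t)|\dd\nu(y)\le CW(x)^2.
\]

\noindent{\rm(iii)} Under \eqref{HW}, $q$ is smooth and $|\partial_t^kD^\alpha q(x,t)|\le C_{k,\alpha}W(x)^2$.

\noindent Moreover, $\partial_tq+\Lk^rq=0$ pointwise in case {\rm(iii)}, and also in case {\rm(ii)} if $Q=0$.
\end{lemma}

\begin{proof}
Since the jumps are bounded, $\psi_r$ extends to an entire function, and
\[
\int e^{i\xi\cdot x+\zeta\cdot x}\dd q_t(x)=e^{-t\psi_r(\xi-i\zeta)}\quad\text{for }\xi,\zeta\in\Rd;
\]
see \cite[Theorem 25.17]{Sa}. Let
\[
\Phi(\zeta):=-\psi_r(-i\zeta)=\tfrac12\,\zeta\cdot Q\zeta+\int_{\{|y|\le r\}}(\cosh\zeta\cdot y-1)\dd\nu(y)\le C|\zeta|^2e^{r|\zeta|}.
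\]
Given $x\ne0$, take $\zeta=(2r)^{-1}\log(2+|x|)\,x/|x|$, and take $\zeta=0$ if $x=0$. Then $e^{-\zeta\cdot x}=W(x)^3$ and $\Phi(\zeta)=o(|x|)$ as $|x|\to\infty$. So, for every $k$,
\begin{equation}\label{tilt}
(1+|\zeta|+\Phi(\zeta))^k\,e^{-\zeta\cdot x+|\zeta|+t\Phi(\zeta)}\le C_kW(x)^2.
\end{equation}
Part (i) follows from Markov's inequality, $q_t(B_1(x))\le e^{-\zeta\cdot x+|\zeta|+t\Phi(\zeta)}$.

By symmetry,
\[
\operatorname{Re}\psi_r(\xi-i\zeta)+\Phi(\zeta)=\tfrac12\,\xi\cdot Q\xi+\int_{\{|y|\le r\}}(1-\cos\xi\cdot y)\cosh(\zeta\cdot y)\dd\nu(y)\ge\psi_r(\xi).
\]
Under \eqref{I}, Fourier inversion therefore gives, for every $\zeta\in\Rd$,
\begin{equation}\label{inv}
q(x,t)=(2\pi)^{-d}\int e^{-i(\xi-i\zeta)\cdot x}e^{-t\psi_r(\xi-i\zeta)}\dd\xi,
\end{equation}
and the integrand is bounded by $e^{-\zeta\cdot x+t\Phi(\zeta)}e^{-t\psi_r(\xi)}$.

The operations $\partial_t$, $\nabla$ and $\Lambda$ multiply the integrand by $-\psi_r(\xi-i\zeta)$, $-i(\xi-i\zeta)$ and $1-\cos((\xi-i\zeta)\cdot y)$, respectively. For real $s,s'$ we have $|1-\cos(s+is')|=\cosh s'-\cos s$. Hence both
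\[
|\psi_r(\xi-i\zeta)|\quad\text{and}\quad\int_{\{|y|\le r\}}|1-\cos((\xi-i\zeta)\cdot y)|\dd\nu(y)
\]
are at most $\psi_r(\xi)+\Phi(\zeta)$. Under \eqref{I}, the function $(1+\psi_r)e^{-t\psi_r}$ is integrable. Under \eqref{HW}, so is $(1+\psi_r+|\xi|)^ke^{-t\psi_r}$ for every $k$. Now (ii) and (iii) follow from \eqref{tilt}. The equation follows from \eqref{inv} with $\zeta=0$ and Fubini's theorem.
\end{proof}

\section{Very weak solutions}\label{s3}

Until Subsection~\ref{s34}, $\Lk$ is an arbitrary L\'evy operator.

\subsection{Uniqueness}

We first study solutions in $\Pi_T$ that vanish for negative times. The following lemma is a space-time version of the reduction used in \cite{GK}.

\begin{lemma}\label{conv}
If $u$ is a very weak solution of $\partial_tu+\Lk u=\sigma$ in $\Pi_T$, then $H*|u|$ is Radon and
\[
u=E*\sigma+H*u\quad\text{in }\Pi_T.
\]
\end{lemma}

\begin{proof}
Let $0\le\varphi\in\Cc(\Pi_T)$ and $\theta(z)=\int\varphi(z+w)\dd E(w)$. Since $E$ has compact support in $\{t\ge0\}$, we have $\theta\in\Cc(\Pi_T)$. By translation invariance and \eqref{dynkin},
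\[
\D\theta(z)=\int\D\varphi(z+w)\dd E(w)=\int\varphi(z+w)\dd H(w)-\varphi(z).
\]
Both assertions follow by using $\theta$ in Definition~\ref{def:weak}.
\end{proof}

The next lemma is the heart of the paper. Its idea is that $n$ exchangeable time steps that fit into $[0,S]$ have mean length at most $S/n$. Exchangeability is a known tool for equations of Choquet--Deny type; see \cite{ARS}.

\begin{lemma}\label{key}
Let $h$ be a nonnegative Radon measure on $\Pi_T$ that vanishes on $\{t<0\}$. If $h=H*h$, then $h=0$.
\end{lemma}

\begin{proof}
Let $B\subset\Rd\times[0,S]$ be compact, with $S<T$. Write $w_j=(y_j,s_j)$ and $H'({\rm d}y,{\rm d}s)=s\,H({\rm d}y,{\rm d}s)$. Consider
\[
I_n=\int\!\cdots\!\int(s_1+\dots+s_n)\,\ind_B(z+w_1+\dots+w_n)\dd h(z)\dd H(w_1)\cdots{\rm d}H(w_n).
\]
The time coordinate of $z$ is nonnegative $h$-almost everywhere. So $s_1+\dots+s_n\le S$ wherever the indicator is nonzero, and
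\[
I_n\le S\,(H^{*n}*h)(B)=S\,h(B)<\infty.
\]
On the other hand, the $n$ summands contribute equally, so
\[
I_n=n\,(H'*H^{*(n-1)}*h)(B)=n\,(H'*h)(B).
\]
Letting $n\to\infty$ we find $(H'*h)(B)=0$. Since $s>0$ holds $H$-almost everywhere, this implies $h(B)=(H*h)(B)=0$.
\end{proof}

\begin{proposition}\label{half}
Let $u,\sigma$ be nonnegative Radon measures on $\Pi_T$, with $u=0$ on $\{t<0\}$. If $u$ is a very weak solution of $\partial_tu+\Lk u=\sigma$ in $\Pi_T$, then $u=G*\sigma$.
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{conv} gives $u\ge\sum_{k<n}H^{*k}*E*\sigma$ for all $n$. Hence $u\ge G*\sigma$ by Lemma~\ref{renewal}, and $h=u-G*\sigma$ is a nonnegative Radon measure vanishing on $\{t<0\}$. Subtracting $G*\sigma=E*\sigma+H*(G*\sigma)$ from $u=E*\sigma+H*u$, we get $h=H*h$. By Lemma~\ref{key}, $h=0$.
\end{proof}

The same tools give a uniqueness class for signed solutions.

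\begin{proposition}\label{signed}
Given a signed Radon measure $\sigma$, there is at most one very weak solution of $\partial_tu+\Lk u=\sigma$ in $\Pi_T$ such that $G*|u|$ is Radon.
\end{proposition}

\begin{proof}
The difference $u$ of two such solutions satisfies $u=H*u$, so $|u|\le H*|u|$. Therefore $E*|u|\le H^{*k}*E*|u|$ for every $k$. The right-hand sides add up to the Radon measure $G*|u|$, which forces $E*|u|=0$. Since $E$ charges every neighbourhood of the origin, $u=0$.
\end{proof}

With $\sigma=\mu_0\otimes\delta_0$ this extends \cite[Theorem 3.5]{GQSV}. Indeed, in the setting of that theorem $|\PP_s\phi|$ is bounded by a multiple of the heat kernel at time one, for $\phi\in C_{\rm c}(\Rd)$ and bounded $s$. So the weighted integrability assumed there makes $G*|u|$ Radon.

\subsection{Existence of an initial trace}

We allow a nonnegative forcing term, which will be useful for classical solutions.

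\begin{theorem}\label{trace}
Let $u,\sigma$ be nonnegative Radon measures on $S_T$, and let $u$ be a very weak solution of $\partial_tu+\Lk u=\sigma$ in $S_T$. Then $u$ has an initial trace $\mu_0\in\MT$, and
\begin{equation}\label{riesz}
u=(p_t*\mu_0)({\rm d}x)\dd t+G*\sigma.
\end{equation}
\end{theorem}

\begin{proof}
Let $\eta=\eta(t)$ be smooth, nondecreasing, and zero on $(-\infty,\varepsilon]$ for some $\varepsilon>0$. If $\theta\in\Cc(\Pi_T)$, then $\eta\theta\in\Cc(S_T)$. Hence $\eta u$, extended by zero, is a very weak solution of
\begin{equation}\label{cut}
\partial_t(\eta u)+\Lk(\eta u)=\eta'u+\eta\sigma\quad\text{in }\Pi_T.
\end{equation}

\emph{Step 1: $u$ is locally finite up to $t=0$.} Fix $0<t_1<t_2<T$ and $0\le\phi\in C_{\rm c}(\Rd)$. Let $\tilde\phi$ be given by Lemma~\ref{dom} with $S=t_2$. Take $\eta$ with $\eta'\in\Cc((0,t_1))$ and $0\le\eta'\le1$. By \eqref{cut} and Proposition~\ref{half}, $\eta u\ge G*(\eta'u)$. Integrating $\tilde\phi(x)\ind_{(t_1,t_2)}(t)$ against this inequality,
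\[
t_1\int_{\Rd\times(t_1,t_2)}\tilde\phi\dd u\ge\int\eta'(s)\int_{t_1}^{t_2}\PP_{t-s}\tilde\phi(y)\dd t\dd u(y,s)\ge(t_2-t_1)\int\eta'\phi\dd u.
\]
Letting $\eta'\uparrow\ind_{(0,t_1)}$, we obtain $\int_{\Rd\times(0,t_1)}\phi\dd u<\infty$. Thus $u$, extended by zero, is Radon on $\Pi_T$.

\emph{Step 2: the equation in $\Pi_T$.} Now let $\eta_k(t)=\eta(kt)$, where $\eta$ is smooth, nondecreasing, zero for $t\le1$ and one for $t\ge2$. For $0\le\theta\in\Cc(\Pi_T)$, equations \eqref{cut} and \eqref{split} give
\[
\int\theta\eta_k'\dd u+\int\theta\eta_k\dd\sigma+\int\eta_k\J\theta\dd u=-\int\eta_k(\partial_t\theta+\A_0\theta)\dd u.
\]
By Step 1, the right-hand side has a finite limit. The three terms on the left are nonnegative, and the last two increase with $k$. Hence $\int\theta\dd\sigma$ and $\int\J\theta\dd u$ are finite, and $\int\theta\eta_k'\dd u$ converges.

Every test function is a difference of nonnegative ones. So $\eta_k'u$ converges to a nonnegative distribution supported in $\{t=0\}$, that is, to $\mu_0\otimes\delta_0$ for some Radon measure $\mu_0\ge0$. In the limit, $u$ is a very weak solution of
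\[
\partial_tu+\Lk u=\mu_0\otimes\delta_0+\sigma\quad\text{in }\Pi_T.
\]
Proposition~\ref{half} now gives \eqref{riesz}. In particular, $p_t*\mu_0$ is Radon for almost every $t<T$, and $\mu_0\in\MT$ by Lemma~\ref{dom}.

\emph{Step 3: $\mu_0$ is the trace.} By Lemma~\ref{dom}, $p_t*\mu_0\to\mu_0$ vaguely. Moreover, $G*\sigma=v_t({\rm d}x)\dd t$, where
\[
\int\phi\dd v_t=\int_{\{0<s\le t\}}\PP_{t-s}\phi(y)\dd\sigma(y,s).
\]
Fix $t'$ such that $v_{t'}$ is Radon, as is the case for almost every $t'$. For $\phi\in C_{\rm c}(\Rd)$ and $t\le t'$, Lemma~\ref{dom} gives
\[
\Big|\int\phi\dd v_t\Big|\le\int_{\{0<s\le t\}}\PP_{t'-s}\tilde\phi(y)\dd\sigma(y,s).
\]
The integral on the right is finite for $t=t'$, so it tends to zero as $t\to0^+$.
\end{proof}

\subsection{Existence of very weak solutions}

\begin{proposition}\label{exist}
If $\mu_0\in\MT$, then $U=(p_t*\mu_0)({\rm d}x)\dd t$ is a very weak solution of \eqref{NLHE} with initial trace $\mu_0$.
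\end{proposition}

\begin{proof}
By Lemma~\ref{dom}, $U$ is Radon on $\Pi_T$ and has trace $\mu_0$. Let $U_n\uparrow U$ be the measures that correspond to the finite data $\mu_n=\ind_{B_n}\mu_0$. Take $0\le\theta\in\Cc(\Pi_T)$, and apply \eqref{dynkin} with $z=(x,0)$ and a large constant $\tau$. Integrating against $\mu_n$ we get
\[
\int\J\theta\dd U_n=-\int\theta(\cdot,0)\dd\mu_n-\int(\partial_t\theta+\A_0\theta)\dd U_n.
\]
The right-hand side has a finite limit. By monotone convergence, $\J\theta\in L^1(U)$ and the identity holds for $U$ and $\mu_0$. Linearity completes the proof.
\end{proof}

Theorem~\ref{trace} with $\sigma=0$, Proposition~\ref{exist} and Lemma~\ref{dom} together give the main result.

\begin{theorem}[Widder's theorem for L\'evy operators]\label{main}
Let $\Lk$ be any L\'evy operator and let $T\in(0,\infty]$. A nonnegative Radon measure $u$ on $S_T$ is a very weak solution of \eqref{NLHE} if and only if
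\[
u=(p_t*\mu_0)({\rm d}x)\dd t\quad\text{for some }\mu_0\in\MT.
\]
The map $t\mapsto p_t*\mu_0$ is vaguely continuous on $[0,T)$, and $\mu_0$ is the initial trace of $u$. In particular, a nonnegative very weak solution is determined by its trace.
\end{theorem}

\begin{remark}
The theorem fails if the L\'evy measure may depend on time, even if it is always a symmetric probability measure. In dimension one, the positive function
\[
u(x,t)=\exp\Big(x-\int_t^1\big(\cosh(1/s)-1\big)\dd s\Big)
\]
solves $\partial_tu(x,t)+\Lambda u(x,1/t,t)=0$, and it tends to zero locally uniformly as $t\to0^+$.
\end{remark}

\subsection{The admissible class for symmetric operators}\label{s34}

Under \eqref{S}, condition \eqref{GC} does not depend on $Q$, and it can be checked on a single ball.

\begin{theorem}\label{series}
Assume \eqref{S}, and let $r,\rho,W$ be as in \eqref{const}. For a Radon measure $\mu\ge0$, the following are equivalent:
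\begin{itemize}
\item[(a)] $\mu\in\MT$;
\item[(b)] $\displaystyle\sum_{n\ge0}\frac{t^n}{n!}(\nu_r^{*n}*\mu)(B_\rho)<\infty$ for all $t\in(0,T)$;
\item[(c)] $\displaystyle\sum_{n\ge0}\frac{t^n}{n!}\int W\dd(\nu_r^{*n}*\mu)<\infty$ for all $t\in(0,T)$.
\end{itemize}
Thus the lifespan of the solution with datum $\mu$ is the radius of convergence of the series in {\rm(b)}.
\end{theorem}

\begin{proof}
Up to the factor $e^{\lambda_rt}$, the two sums are $(\pi_t*\mu)(B_\rho)$ and $\int W\dd(\pi_t*\mu)$.

If $q_t(B_R)>0$, then $(p_t*\mu)(B_{R+\rho})\ge q_t(B_R)\,(\pi_t*\mu)(B_\rho)$. So (a) implies (b).

By Lemma~\ref{lower}, for $0<s<T-t$,
\[
(\pi_{t+s}*\mu)(B_\rho)=\int\pi_s(B_\rho(-y))\dd(\pi_t*\mu)(y)\ge c_s\int W\dd(\pi_t*\mu).
\]
So (b) implies (c).

By Lemma~\ref{upper}(i) and \eqref{Wshift},
\[
(p_t*\mu)(B_1(x))=\int q_t(B_1(x-y))\dd(\pi_t*\mu)(y)\le C_{x,t}\int W\dd(\pi_t*\mu).
\]
So (c) implies (a).
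\end{proof}

\section{Classical solutions}\label{s4}

\subsection{Uniqueness of classical solutions}

For solutions of type (b), the difficulty is to pass from a pointwise identity to a distributional one without \eqref{H}. For even $\nu$, let
\[
\N w(x)=\lim_{\varepsilon\to0}\int_{\{\varepsilon<|y|\le1\}}\Lambda w(x,y)\dd\nu(y).
\]
The first part of the next lemma uses sup-convolutions, a standard tool for comparing viscosity and distributional solutions \cite{Is}. See \cite{FR} for such a comparison for nonlocal operators of order $2s$.

\begin{lemma}\label{pw}
Let $\nu$ be even and $w\in C(\Rd)$. Assume that $g(x):=\N w(x)$ exists and is finite for every $x$. Let $0\le\phi\in\Cc(\Rd)$.

\noindent{\rm(i)} If $f$ is continuous and $g\le f$, then $\int w\,\N\phi\le\int f\phi$. The same holds with both inequalities reversed.

\noindent{\rm(ii)} If $g$ is locally bounded, then $\int w\,\N\phi=\int g\phi$.
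\end{lemma}

\begin{proof}
(i) Let $\operatorname{supp}\phi\subset B_R$, and take $\tilde w\in C_{\rm c}(\Rd)$ equal to $w$ on $B_{R+3}$. Define
\[
w^\delta(x)=\max_{z\in\Rd}\big\{\tilde w(x+z)-|z|^2/\delta\big\},
\]
and let $z_x$ be a maximizer. As $\delta\to0$, we have $z_x\to0$ and $w^\delta\to\tilde w$ uniformly. Using $z_x$, and then $z_x\mp y$, as competitors for $w^\delta(x\pm y)$, we obtain
\[
\Lambda w^\delta(x,y)\le\Lambda\tilde w(x+z_x,y),\qquad\Lambda w^\delta(x,y)\le|y|^2/\delta.
\]
By the second inequality, $\int_{\{|y|\le1\}}\Lambda w^\delta(x,y)\dd\nu(y)$ is well defined in $[-\infty,\infty)$. By the first one, for small $\delta$ it is at most $g(x+z_x)\le f(x)+o(1)$, uniformly for $x\in B_R$. Tonelli's theorem applies to the nonnegative function $\phi(x)(|y|^2/\delta-\Lambda w^\delta(x,y))$, and gives
\[
\int w^\delta\,\N\phi=\int\phi(x)\int_{\{|y|\le1\}}\Lambda w^\delta(x,y)\dd\nu(y)\dd x\le\int f\phi+o(1).
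\]
Now let $\delta\to0$. For the reversed inequalities, apply this to $-w$.

(ii) By (i), the distribution $\phi\mapsto\int w\,\N\phi$ lies between two continuous functions. So it is given by some $\tilde g\in L^\infty_{\rm loc}$, and we must show that $\tilde g=g$ almost everywhere.

Let $w_k$ be mollifications of $w$. Then $w_k$ and $\N w_k$ are locally bounded, uniformly in $k$. Put
\[
\Gamma(f_1,f_2)(x)=\int_{\{|y|\le1\}}(f_1(x+y)-f_1(x))(f_2(x+y)-f_2(x))\dd\nu(y),
\]
so that $\N(f_1f_2)=f_1\N f_2+f_2\N f_1-\Gamma(f_1,f_2)$ for smooth functions. For $0\le\chi\in\Cc(\Rd)$,
\[
\int\chi\,\Gamma(w_k,w_k)=\int\big(2\chi w_k\N w_k-w_k^2\,\N\chi\big)\le C_\chi.
\]
Thus $\Gamma(w_k,w_k)$ is bounded in $L^1_{\rm loc}$. Also $\Gamma(\chi,w_k)^2\le\Gamma(\chi,\chi)\Gamma(w_k,w_k)$, and $\Gamma(\chi,\chi)$ is bounded with compact support. It follows that $\N(\chi w_k)$ is bounded in $L^2(\Rd)$.

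By Plancherel's theorem and Fatou's lemma, the product of $\widehat{\chi w}$ and the symbol of $\N$ lies in $L^2$. The symbols of the truncations of $\N$ to $\{\varepsilon<|y|\le1\}$ are nonnegative and increase to the symbol of $\N$. Hence the truncations, applied to $\chi w$, converge in $L^2$ to the distribution $\N(\chi w)$. If $\chi=1$ on $B_{R+1}$, then on $B_R$ this distribution equals $\tilde g$, while the truncations converge pointwise to $g$. As $R$ is arbitrary, $\tilde g=g$ almost everywhere.
\end{proof}

\begin{theorem}\label{cl}
Let $u$ be a nonnegative classical solution of \eqref{NLHE}. Then $u$ has an initial trace $\mu_0\in\MT$, and $u(\cdot,t)\ge p_t*\mu_0$ for all $t\in(0,T)$. Equality holds for all $t$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Lk$ is arbitrary and $u$ is of type {\rm(a)};
\item[(ii)] $\Lk=\Lk_\nu$ and $u$ satisfies \eqref{H};
\item[(iii)] $\Lk=\Lk_\nu$ and the tail $\J u(\cdot,t)$ is locally bounded for almost every $t$;
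\item[(iv)] $\Lk=\Lk_\nu$ and $\nu$ satisfies \eqref{T}.
\end{itemize}
\end{theorem}

\begin{proof}
We show that $u$ is a very weak solution of $\partial_tu+\Lk u=\sigma$ for some $\sigma\ge0$, and that $\sigma=0$ in cases (i)--(iv). Theorem~\ref{trace} then gives the conclusions for almost every $t$. They extend to all $t$ by vague continuity.

Let $u$ be of type (a). The equation says that
\[
\int_{\{|y|>1\}}u(x-y,t)\dd\nu(y)=\partial_tu(x,t)-\A_0^*u(x,t),
\]
and the right-hand side is continuous. By Tonelli's theorem, $u\,\J\theta$ is integrable for every $\theta\in\Cc(S_T)$. Multiplying by $\theta$ and integrating by parts shows that $u$ is a very weak solution with $\sigma=0$.

Let $u$ be of type (b), and let $\lambda=\nu(\{|y|>1\})$. The equation reads
\[
\N u=g:=\J u-\lambda u-\partial_tu.
\]
The function $g$ is finite, and it is lower semicontinuous by Fatou's lemma. So $g(\cdot,t)$ is an increasing limit of continuous functions. By Lemma~\ref{pw}(i), for every $t$ and every $0\le\phi\in\Cc(\Rd)$,
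\begin{equation}\label{slice}
\int g(\cdot,t)\phi\le\int u(\cdot,t)\,\N\phi.
\end{equation}
In particular, $\int\phi\,\J u(\cdot,t)$ is locally bounded in $t$. Therefore $u\,\D\theta$ is integrable for every $\theta\in\Cc(S_T)$, and
\begin{equation}\label{defect}
-\int_{S_T}u\,\D\theta=\int_{S_T}(u\,\N\theta-g\theta).
\end{equation}
By \eqref{slice}, this is nonnegative when $\theta\ge0$, so it defines a Radon measure $\sigma\ge0$.

In case (ii), the right-hand side of \eqref{defect} vanishes by Fubini's theorem. In case (iii), it vanishes by Lemma~\ref{pw}(ii). In case (iv) we may assume that $R\ge\ell+1$ in \eqref{T}. Then $B_\ell(y)\subset\{|z|>1\}$ for $|y|>R$, and Tonelli's theorem gives
\[
\int_{\{|y|>R\}}u(x+y,t)K(y)\dd y\le C\int_{B_\ell(x)}\J u(x',t)\dd x'.
\]
The right-hand side is locally bounded, by \eqref{slice}. The contribution of $\{1<|y|\le R\}$ to $\J u$ is continuous. So we are in case (iii).
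\end{proof}

\subsection{Existence of classical solutions}

The relation between \eqref{HW} and the smoothness of $p_t$ itself is classical \cite{HW,KS}. Here the data may grow as fast as \eqref{GC} permits, and the long jumps may be arbitrarily irregular.

\begin{theorem}\label{reg}
Assume \eqref{S}.

\noindent{\rm(i)} Let $Q=0$. Every nonnegative very weak solution of \eqref{NLHE} is given by a classical solution if and only if \eqref{I} holds. These classical solutions satisfy \eqref{H}.

\noindent{\rm(ii)} Every nonnegative very weak solution is given by a $C^\infty$ classical solution if and only if \eqref{HW} holds.

\noindent In both cases, $p_t$ has a continuous density $P_t$, and the solution with trace $\mu_0$ equals $\int P_t(x-y)\dd\mu_0(y)$ at every point.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Note that \eqref{HW} implies \eqref{I}, and that $P_t=q(\cdot,t)*\pi_t$. By Theorem~\ref{main}, a nonnegative very weak solution has the density
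\[
U(x,t)=\int P_t(x-y)\dd\mu_0(y)=e^{-\lambda_rt}\sum_{n\ge0}\frac{t^n}{n!}V_n(x,t),\qquad V_n:=q(\cdot,t)*\nu_r^{*n}*\mu_0,
\]
for some $\mu_0\in\MT$. Let $w_n=\int W\dd(\nu_r^{*n}*\mu_0)$. By Theorem~\ref{series}, the series $\sum w_nt^n/n!$ has radius of convergence at least $T$, and hence so do its derivatives.

By Lemma~\ref{upper} and \eqref{Wshift}, $V_n$ and $\partial_tV_n$ are continuous, and on each compact subset of $S_T$
\[
V_n+|\partial_tV_n|+\int_{\{|y|\le r\}}|\Lambda V_n|\dd\nu\le Cw_n,
\]
with $C$ independent of $n$. Under \eqref{HW}, $V_n$ is smooth and each of its derivatives obeys a bound of the same form. In both cases $\partial_tV_n+\Lk^rV_n=0$.

We may therefore operate term by term. The functions $U$ and $\partial_tU$ are continuous, \eqref{H} holds, and $U$ is smooth under \eqref{HW}. Since $\nu_r*V_n=V_{n+1}$, the function $\nu_r*U$ is finite, and
\[
\partial_tU=-\Lk^rU-\lambda_rU+\nu_r*U=-\Lk U.
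\]

\emph{Necessity.} Consider the solution with trace $\delta_0$. If it is given by a continuous function, then $p_t$ has a continuous density $P_t$ for all $t<T$. Testing $p_t$ against Gaussians gives
\[
\lim_{\varepsilon\to0}\int e^{-t\psi(\xi)-\varepsilon|\xi|^2}\dd\xi=(2\pi)^dP_t(0).
\]
By monotone convergence, $e^{-t\psi}\in L^1$ for small $t$, and hence for all $t$. This is \eqref{I}.

If moreover $P_t\in C^2$, then
\[
\int(1-\cos\xi\cdot y)e^{-t\psi(\xi)}\dd\xi=(2\pi)^d\Lambda P_t(0,y)=O(|y|^2).
\]
By Fatou's lemma, $\int|\xi|^2e^{-t\psi}\dd\xi<\infty$. Restrict this integral to $B_1(\xi)$ and use $\psi(\xi+\xi')\le2\psi(\xi)+2\psi(\xi')$. We obtain $|\xi|^2e^{-2t\psi(\xi)}\le C_t$ for $|\xi|\ge2$. So $\liminf_{|\xi|\to\infty}\psi(\xi)/\log|\xi|\ge1/t$ for all small $t$, which is \eqref{HW}.
\end{proof}

\section{Kernels with mixed polynomial growth}\label{s5}

For the main class of operators in \cite{GQSV}, the results above leave no hypothesis on the solution other than its sign.

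\begin{corollary}\label{mixed}
Let ${\rm d}\nu=K\dd y$, where $K$ is an even L\'evy kernel satisfying \eqref{K}, and let $\Lk$ be $\Lk_\nu$ or $-\Delta+\Lk_\nu$. The following three classes coincide:
\begin{itemize}
\item[(i)] the nonnegative very weak solutions of \eqref{NLHE};
\item[(ii)] the nonnegative classical solutions of \eqref{NLHE};
\item[(iii)] the functions $\int P_t(x-y)\dd\mu_0(y)$, where $\mu_0$ is a nonnegative Radon measure with
\[
\int\omega\dd\mu_0<\infty,\qquad\omega(x):=\frac1{(1+|x|)^d\,\Theta(1+|x|)}.
\]
\end{itemize}
These solutions are smooth, extend to all positive times, and have trace $\mu_0$.
\end{corollary}

\begin{proof}
Conditions \eqref{S} and \eqref{T} are immediate from \eqref{K}. For $|\xi|\ge1$,
\[
\psi(\xi)\ge c\int_{\{|y|\le1/|\xi|\}}(\xi\cdot y)^2K(y)\dd y\ge\frac c{\Theta(1/|\xi|)}\ge c|\xi|^{\beta_1},
\]
so \eqref{HW} holds. By Theorems~\ref{main}, \ref{cl} and \ref{reg}, it only remains to identify $\MT$.

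We have $K\asymp\omega$ on $\{|y|>r\}$. The function $\omega$ is integrable and radially nonincreasing. It satisfies $\omega(x/2)\le C\omega(x)$, and $\omega(x+z)\asymp\omega(x)$ for $|z|\le\rho$. Thus
\[
\omega*\omega(x)\le2\|\omega\|_1\,\omega(x/2)\le C\omega(x),
\]
and $\nu_r^{*n}\le C^n\omega\dd x$ for $n\ge1$. It follows that $(\nu_r^{*n}*\mu_0)(B_\rho)\le C^{n+1}\int\omega\dd\mu_0$ for all $n\ge0$. Conversely, since $\rho>r$, we have $\nu_r(B_\rho(-y))\ge c\,\omega(y)$ for all $y$, and so $(\nu_r*\mu_0)(B_\rho)\ge c\int\omega\dd\mu_0$. By Theorem~\ref{series}, for any $T$, we have $\mu_0\in\MT$ if and only if $\int\omega\dd\mu_0<\infty$.
\end{proof}

\begin{remark}
The anisotropic operators of \cite[Section 4.3]{GQSV} are sums of operators with kernels as in \eqref{K}, acting on complementary groups of variables. They satisfy \eqref{S} and \eqref{HW}. Hence all their nonnegative very weak solutions are smooth and are given by \eqref{RF}. If there are at least two summands, \eqref{T} fails. For solutions of type (b) we then still need condition (ii) or (iii) of Theorem~\ref{cl}.
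\end{remark}

\begin{thebibliography}{99}

\bibitem{ARS} A.~A. Alzaid, C.~R. Rao, D.~N. Shanbhag, \emph{Solution of the integrated Cauchy functional equation on a half line using exchangeability}, Sankhy\=a Ser. A 49 (1987), 189--194.

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694; addendum, ibid. 25 (1971), 221--228.

\bibitem{BPSV} B. Barrios, I. Peral, F. Soria, E. Valdinoci, \emph{A Widder's type theorem for the heat equation with nonlocal diffusion}, Arch. Ration. Mech. Anal. 213 (2014), 629--650.

\bibitem{BSV} M. Bonforte, Y. Sire, J.~L. V\'azquez, \emph{Optimal existence and uniqueness theory for the fractional heat equation}, Nonlinear Anal. 153 (2017), 142--168.

\bibitem{BCF} C. Br\"andle, E. Chasseigne, R. Ferreira, \emph{Unbounded solutions of the nonlocal heat equation}, Commun. Pure Appl. Anal. 10 (2011), 1663--1686.

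\bibitem{De} J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, S\'eminaire Brelot--Choquet--Deny 4 (1959--60), exp. 5.

\bibitem{FR} X. Fern\'andez-Real, \emph{Smooth approximations for fully nonlinear nonlocal elliptic equations}, arXiv:2303.16093.

\bibitem{GQSV} I. Gonz\'alvez, F. Quir\'os, F. Soria, Z. Vondra\v{c}ek, \emph{On the nonlocal heat equation for certain L\'evy operators and the uniqueness of positive solutions}, arXiv:2504.04246.

\bibitem{GK} T. Grzywny, M. Kwa\'snicki, \emph{Liouville's theorems for L\'evy operators}, arXiv:2301.08540.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the infinitesimal generators of integral convolutions}, Amer. J. Math. 64 (1942), 273--298.

\bibitem{Is} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.

\bibitem{KS} V. Knopova, R.~L. Schilling, \emph{A note on the existence of transition probability densities of L\'evy processes}, Forum Math. 25 (2013), 125--149.

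\bibitem{KT} A. Kor\'anyi, J.~C. Taylor, \emph{Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces}, Proc. Amer. Math. Soc. 94 (1985), 273--278.

\bibitem{LW} N. Liao, M. Weidner, \emph{Nonnegative solutions to nonlocal parabolic equations}, arXiv:2505.08449.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Ty} A. Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb. 42 (1935), 199--216.

\bibitem{Wi} D.~V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. 55 (1944), 85--95.

\end{thebibliography}

\end{document}
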